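# Theta-finiteness of loop group lattices from Poisson summation and the PBW theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutour and Patnaik attach a pro-Euclidean lattice to a loop group element and an integrable highest weight module. They prove that it is theta-finite when the element is polynomial and the loop rotation satisfies $0<\tau<1$. We give a short proof from Poisson summation and the Poincaré–Birkhoff–Witt (PBW) theorem. It needs neither asymptotics of weight multiplicities nor norm estimates for unipotent elements, and it gives a bound that is uniform in the unipotent part. We also show that the construction needs a correction for non-polynomial elements, and supply one.

## 1. Previous work and what is new

Theta-finiteness was introduced by Bost [Bo]. The theorem proved here is due to Dutour and Patnaik [DP, §4], and theirs is the only proof I know of. It estimates the rank and the shortest vector of the lattice at each level of the module, using five ingredients:

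1. The Kac–Peterson bound $Ce^{A\sqrt n}$ for weight multiplicities, which comes from the modular properties of affine characters [KP].
2. A quadratic inequality for the weights of the module.
3. A completion of the negative unipotent group, with Iwahori–Matsumoto coordinates.
4. Garland's polar decomposition argument, which bounds how much a unipotent element can shrink a vector.
5. Groenewegen's bound for theta series [Gr], followed by a comparison of two doubly exponential quantities.

We use none of these. The new step is to sum the theta series **one weight space at a time**. A unipotent element then only translates each Gaussian sum, and translation cannot increase such a sum. So the unipotent part drops out without being estimated. What remains is, apart from finitely many terms, dominated by the character of the module. We prove that the character converges by ordering a PBW basis suitably. The whole argument is in §3.

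The two lemmas we need have classical statements, and we prove both in full. Lemma 1 and its proof go back to Banaszczyk [Ba]. Its first part underlies the subadditivity of theta invariants noticed by Quillen and Groenewegen (see [Bo, Introduction]). The statement of Lemma 2 is in [KP] and [K, §11.10]. Our proof modifies the usual comparison with a Verma module (see [GK, Introduction]) by using local nilpotence. PBW and local nilpotence are combined similarly in proofs that spaces of conformal blocks are finite-dimensional [S].

Besides the proof, two points are new relative to [DP]: the uniform inequality (3), and the correction in §4.

## 2. Definitions and statement

The setting is that of [DP].

### Lattices

For a Euclidean lattice $L$ and $s>0$, put
$$\theta_L(s)=\sum_{v\in L}e^{-\pi s\|v\|^2}.$$
A sequence of surjections $Y_0\leftarrow Y_1\leftarrow\cdots$ of Euclidean lattices is *admissible* if each norm is the quotient of the next. Such a system defines a pro-Hermitian bundle on $\operatorname{Spec}\mathbb Z$, also called a pro-Euclidean lattice.

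Let $S_n=\ker(Y_n\to Y_{n-1})$ with the induced norm, and let $S_0=Y_0$. The bundle is *theta-finite* if
$$\sum_{n\ge0}\log\theta_{S_n}(s)<\infty\qquad\text{for every }s>0.\tag{1}$$
In Bost's notation, $\log\theta_L(e^{-2\varepsilon})=h^0_\theta(L\otimes\overline{\mathcal O}(\varepsilon))$. So (1) is the strong summability condition of [DP] for every $\varepsilon$.

### The module

Let $\mathfrak g$ be a split simple real Lie algebra, and let
$$\hat{\mathfrak g}=\mathfrak g[t,t^{-1}]\oplus\mathbb Rc\oplus\mathbb Rd$$
be its affine algebra. Its positive roots are of two kinds [K, Ch. 7]:

- real roots, of the form $\alpha+n\delta$ with $\alpha$ a root of $\mathfrak g$ and $n\ge0$, each of multiplicity $1$;
- imaginary roots $n\delta$ with $n\ge1$, each of multiplicity $\operatorname{rank}\mathfrak g$.

Let $\hat{\mathfrak n}^-$ be the sum of the negative root spaces. Write $\xi_\beta$ for the Chevalley root vector of a real root $\beta$.

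Let $V=\bigoplus_\mu V_\mu=\mathcal U(\hat{\mathfrak n}^-)v_\lambda$ be the irreducible module with dominant integral highest weight $\lambda$, where $\lambda(c)>0$. It is integrable, so every $\xi_\beta$ acts locally nilpotently. Put $m_\mu=\dim V_\mu$.

As in [DP], the *level* of a weight $\mu$ is the integer $(\lambda-\mu)(d)\ge0$. Write $\nu<\mu$ if $\mu-\nu$ is a nonempty sum of positive roots. In that case the level of $\nu$ is at least that of $\mu$. Let $V^{>n}$ be the sum of the weight spaces of level greater than $n$.

The lattices are built from Garland's integral form and positive definite inner product [G1, §§11–12], which have the following properties.

- The integral form is $V_{\mathbb Z}=\bigoplus_\mu L_\mu$, where $L_\mu$ is a full lattice in $V_\mu$.
- Distinct weight spaces are orthogonal, $\|v_\lambda\|=1$, and $\xi_\beta$ is adjoint to $\xi_{-\beta}$.
- The inner product is integral on $V_{\mathbb Z}$. In particular, nonzero vectors of $L_\mu$ have length at least $1$.

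### The groups

All groups are groups of operators on $V$, as in [G2]. For a real root $\beta$ and $b\in\mathbb R$, put $\chi_\beta(b)=\exp(b\xi_\beta)$. These operators generate the polynomial loop group $G_{\rm pol}$, and those with $\beta$ negative generate $U^-$. The formal loop group $G$ is generated by the operators
$$\chi_\alpha(\sigma)=\prod_j\chi_{\alpha+j\delta}(b_j),\qquad \sigma=\sum_jb_jt^j\in\mathbb R((t)).$$
Let $K\subset G$ be the subgroup of isometries, and let $\Gamma\subset G$ be the stabilizer of $V_{\mathbb Z}$.

The torus $H$ is generated by the operators that act on each $V_\mu$ by $b^{\mu(\beta^\vee)}$, with $\beta$ a real root and $b\ne0$. Put $B^-=U^-H$. For $\tau>0$, the loop rotation $\eta(\tau)$ acts on $V_\mu$ by $\tau^{\mu(d)}$.

Thus $a\in H\eta(\tau)$ acts on $V_\mu$ by $a^\mu$, where $\mu\mapsto a^\mu\in\mathbb R^\times$ is a character of the weight lattice. Since $\delta(\beta^\vee)=0$ and $\delta(d)=1$, we have
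$$a^\delta=\tau.$$

### The theorem

For $x\in G\eta(\tau)$, let $Y_n(x)$ be the group $V_{\mathbb Z}/(V_{\mathbb Z}\cap V^{>n})$, with the quotient seminorm on $V/V^{>n}$ given by
$$\|v\|_{n,x}=\inf_{y\in V^{>n}}\|x(v+y)\|.\tag{2}$$

As in [DP], the condition that $x$ *has a polynomial representative* is used in the form $x\in KB^-\eta(\tau)$. This set equals $KG_{\rm pol}\eta(\tau)$, by the Iwasawa decomposition $G_{\rm pol}=(K\cap G_{\rm pol})B^-$ [DGH].

**Theorem.**

**(A)** *Let $0<\tau<1$, and let $x$ have a polynomial representative. Write $x=kua$ with $k\in K$, $u\in U^-$ and $a\in H\eta(\tau)$. Then $Y_\bullet(x)$ is an admissible system of Euclidean lattices. For every $s>0$, its kernels $S_n$ satisfy*
$$\sum_{n\ge0}\log\theta_{S_n}(s)\ \le\ \sum_\mu\log\theta_{L_\mu}(s\,a^{2\mu})\ <\ \infty.\tag{3}$$
*In particular, it defines a theta-finite bundle.*

**(B)** *To every $x\in G\eta(\tau)$ one can attach a pro-Hermitian bundle $\Psi(x)$ whose isometry class depends only on the double coset $Kx(\Gamma\cap B^-)$. It is the bundle defined by $Y_\bullet(x)$ whenever the seminorms (2) are norms, and in particular in case (A).*

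## 3. Proof of theta-finiteness

**Lemma 1.** *Let $L$ be a Euclidean lattice of rank $r$, and let $s>0$.*

*(a) For every $y\in L\otimes\mathbb R$, we have $\sum_{v\in L}e^{-\pi s\|v+y\|^2}\le\theta_L(s)$.*

*(b) If all nonzero vectors of $L$ have length at least $1$, and $s\ge r$, then $\log\theta_L(s)\le r/s$.*

*Proof.* With $L^*$ the dual lattice, Poisson summation gives
$$s^{r/2}\sum_{v\in L}e^{-\pi s\|v+y\|^2}=\frac1{\operatorname{covol}L}\sum_{w\in L^*}e^{-\pi\|w\|^2/s}\cos\bigl(2\pi\langle w,y\rangle\bigr).$$
The right side is largest at $y=0$, which proves (a).

At $y=0$ the right side is nondecreasing in $s$, so the derivative of $s^{r/2}\theta_L(s)$ is nonnegative. Under the hypotheses of (b), this gives
$$\frac r{2s}\,\theta_L(s)\ \ge\ -\theta_L'(s)\ =\ \pi\sum_{v\in L}\|v\|^2e^{-\pi s\|v\|^2}\ \ge\ \pi\bigl(\theta_L(s)-1\bigr).$$
Hence $\log\theta_L(s)\le\theta_L(s)-1\le r/(2\pi s-r)\le r/s$. ∎

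**Lemma 2.** *If $a\in H\eta(\tau)$ and $0<\tau<1$, then $Z(a):=\sum_\mu m_\mu a^{-2\mu}$ is finite.*

*Proof.* Choose a basis $f_1,f_2,\dots$ of $\hat{\mathfrak n}^-$ consisting of root vectors. Let $-\beta_j$ be the root of $f_j$, and put $z_j=a^{2\beta_j}>0$. Since $a^{2(\alpha+n\delta)}=a^{2\alpha}\tau^{2n}$, the series $\sum_jz_j$ is a finite sum of convergent geometric series. So we can number the basis in such a way that, for some $p\ge0$, we have $z_j\ge1$ exactly when $j\le p$.

An imaginary root $n\delta$ gives $z_j=\tau^{2n}<1$. Therefore $f_1,\dots,f_p$ are real root vectors, and they act locally nilpotently. Applying them one after another, we see that the set
$$N=\{(n_1,\dots,n_p)\in\mathbb Z_{\ge0}^p:\ f_p^{n_p}\cdots f_1^{n_1}v_\lambda\ne0\}$$
is finite.

By PBW, $V$ is spanned by the vectors $\cdots f_2^{n_2}f_1^{n_1}v_\lambda$ with almost all $n_j$ zero and $(n_1,\dots,n_p)\in N$. Such a vector has weight $\mu=\lambda-\sum_j n_j\beta_j$, and then $a^{-2\mu}=a^{-2\lambda}\prod_j z_j^{n_j}$. Hence
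$$Z(a)\ \le\ a^{-2\lambda}\Bigl(\sum_{(n_1,\dots,n_p)\in N}z_1^{n_1}\cdots z_p^{n_p}\Bigr)\prod_{j>p}\frac1{1-z_j}.$$
The product converges, because $z_j<1$ for $j>p$ and $\sum_j z_j<\infty$. ∎

Taking $a=\eta(1/2)$ recovers the standard fact that each $V/V^{>n}$ is finite-dimensional.

**Proof of (A).** The factor $k$ does not affect (2), so assume $x=ua$. By the definition of $U^-$,
$$xv\in a^\mu v+\bigoplus_{\nu<\mu}V_\nu\qquad(v\in V_\mu).\tag{4}$$
The group $U^-$ and the operators $a^{\pm1}$ preserve $V^{>n}$, so $xV^{>n}=V^{>n}$. Hence $\|v\|_{n,x}$ is the length of the part of $xv$ of level at most $n$. This is a Euclidean norm on $V/V^{>n}$. The system is admissible because the infimum in (2) can be taken in two stages.

*The first inequality in (3).* List the weights of level $n$ as $\mu_1,\dots,\mu_q$, in such a way that $\mu_j<\mu_i$ implies $j>i$. Then $S_n=L_{\mu_1}\oplus\dots\oplus L_{\mu_q}$ as a group.

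Let $v=v_1+\dots+v_q\in S_n$. By (4), the $\mu_j$-component of $xv$ is $a^{\mu_j}(v_j+y_j)$, where $y_j\in V_{\mu_j}$ depends only on $v_1,\dots,v_{j-1}$. Also, $xv$ has no component of level less than $n$. So
$$\theta_{S_n}(s)=\sum_{v_1,\dots,v_q}\ \prod_{j=1}^q\exp\bigl(-\pi s\,a^{2\mu_j}\|v_j+y_j\|^2\bigr).$$
Sum over $v_q$, then over $v_{q-1}$, and so on, using Lemma 1(a) each time. This gives
$$\theta_{S_n}(s)\le\prod_{j=1}^q\theta_{L_{\mu_j}}(s\,a^{2\mu_j}).$$
Now take logarithms and sum over $n$.

*The second inequality in (3).* By Lemma 2, all but finitely many weights satisfy $m_\mu a^{-2\mu}\le s$, that is, $s\,a^{2\mu}\ge\operatorname{rank}L_\mu$. For these weights, Lemma 1(b) gives
$$\log\theta_{L_\mu}(s\,a^{2\mu})\le m_\mu a^{-2\mu}/s.$$
They therefore contribute at most $Z(a)/s<\infty$. Each of the finitely many remaining terms is finite. ∎

**Remark.** The middle term of (3) does not involve $u$. It is the best bound with this property, since the first inequality is an equality when $u=1$. For $s\ge Z(a)$ there are no exceptional weights, and the whole sum is at most $Z(a)/s$.

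## 4. The bundle attached to an arbitrary element

This section is not needed for theta-finiteness. In [DP, §4.1], formula (2) is taken to define a norm for every $x\in G\eta(\tau)$. This can fail, because $V^{>n}$ need not be closed for the norm $v\mapsto\|xv\|$.

**Example.** Let $\alpha$ be the highest root of $\mathfrak g$, and put
$$g=\chi_\alpha(t+t^2+\cdots),\qquad x=g^{-1}\eta(\tau),\qquad \varphi=\langle\,\cdot\,,v_\lambda\rangle.$$
For $j\ge1$, let $w_j=\xi_{-\alpha-j\delta}v_\lambda$. Then
$$\|w_j\|^2=\langle[\xi_{\alpha+j\delta},\xi_{-\alpha-j\delta}]v_\lambda,v_\lambda\rangle=\lambda(\alpha^\vee)+j\lambda(c)\longrightarrow\infty.$$
In the expansion of $g=\prod_{i\ge1}\exp(\xi_{\alpha+i\delta})$, the only term of weight $\alpha+j\delta$ is $\xi_{\alpha+j\delta}$. So $\varphi(gw_j)=\|w_j\|^2$, and the vectors $v_j=x^{-1}w_j$ satisfy
$$\frac{|\varphi(v_j)|}{\|xv_j\|}=\tau^{-\lambda(d)}\|w_j\|\longrightarrow\infty.$$
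But $\varphi$ factors through the finite-dimensional space $V/V^{>n}$. If (2) were a norm, we would have $|\varphi(v)|\le C\|v\|_{n,x}\le C\|xv\|$ for some constant $C$. Thus, for this $x$, the seminorm (2) is degenerate for every $n\ge0$.

The remedy is to work with linear forms and keep only the bounded ones.

**Proof of (B).** Let $F_n(x)$ be the group of linear forms $\varphi:V\to\mathbb R$ that vanish on $V^{>n}$, take integer values on $V_{\mathbb Z}$, and satisfy
$$\|\varphi\|_x^*:=\sup_{v\ne0}\frac{|\varphi(v)|}{\|xv\|}<\infty.$$
It is a subgroup of the finite-rank lattice $\operatorname{Hom}(Y_n(x),\mathbb Z)$. Its real span lies in the Hilbert space dual to $(V,\|x\,\cdot\,\|)$. So $F_n(x)$ is a Euclidean lattice.

The inclusion $F_n(x)\subset F_{n+1}(x)$ is isometric and has torsion-free cokernel. Hence the dual lattices form an admissible system
$$F_0(x)^*\leftarrow F_1(x)^*\leftarrow\cdots.$$
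Let $\Psi(x)$ be the bundle it defines.

Replacing $x$ by $kx$ with $k\in K$ changes nothing. An element $\gamma\in\Gamma\cap B^-$ maps $V_{\mathbb Z}$ and each $V^{>n}$ onto themselves. So $\varphi\mapsto\varphi\circ\gamma$ gives compatible isometries $F_n(x)\to F_n(x\gamma)$. This proves that $\Psi(x)$ depends only on the double coset.

Finally, let $\varphi$ vanish on $V^{>n}$. The bound $|\varphi(v)|\le C\|xv\|$ holds for all $v$ if and only if $|\varphi(v)|\le C\|v\|_{n,x}$ holds for all $v$. So when (2) is a norm, $F_n(x)$ is exactly the dual Euclidean lattice of $Y_n(x)$, and $F_n(x)^*=Y_n(x)$. ∎
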